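\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\def\bC{\mathbb C}\def\bR{\mathbb R}\def\bQ{\mathbb Q}
\def\bZ{\mathbb Z}\def\bP{\mathbb P}
\def\fg{\mathfrak g}\def\fm{\mathfrak m}\def\fh{\mathfrak h}
\def\fp{\mathfrak p}\def\fn{\mathfrak n}\def\fe{\mathfrak e}\def\fq{\mathfrak q}
\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cH{\mathcal H}
\def\cI{\mathcal I}\def\cL{\mathcal L}\def\cO{\mathcal O}\def\cP{\mathcal P}
\def\cQ{\mathcal Q}\def\cR{\mathcal R}
\def\ttT{\mathtt T}\def\ttZ{\mathtt Z}
\def\bI{\mathbf I}\def\bx{\mathbf x}\def\bi{\mathbf i}
\def\op{\oplus}\def\ot{\otimes}\def\wt{\widetilde}\def\e{\varepsilon}
\def\tw{{\textstyle\bigwedge}}
\def\tGr{\mathrm{Gr}}\def\tLG{\mathrm{LG}}\def\St{\mathrm{St}}\def\tad{\mathrm{ad}\,}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
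\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{example*}{Example}

\begin{document}
\title[Schubert varieties and global variations]{Schubert varieties and global variations of Hodge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robles showed that the horizontal Schubert varieties determine which characteristic classes vanish on all germs of variations of Hodge structure (VHS). We solve the corresponding problem for global VHS. We (1) find all relations among the characteristic forms of any given global VHS, in any Hodge domain; (2) find, for every period domain, the ideal of relations common to all global VHS, and show that it exceeds Robles's ideal exactly when the weight is $2m$ and $h^{m,m},h^{m+1,m-1}\ge3$; and (3) show that the common relations are detected by Hermitian subdomains for the classical groups, but not for $E_6$.
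\end{abstract}
\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}

The Chern forms of a variation of Hodge structure (VHS) $\Phi$ over a complex manifold $S$ are pulled back from invariant forms on a Hodge domain $D$. In this way $\Phi$ determines a ring homomorphism
$$
  \Phi^* : H^\bullet(\check D) \ \to \ \cA^\bullet(S)
$$
from the cohomology of the compact dual to the differential forms on $S$. The infinitesimal period relation (IPR) forces certain classes into the kernel. Carlson--Green--Griffiths \cite{CGG} found a family of such classes, and Robles \cite{R1} found them all. She characterized the Schubert varieties that are VHS, and proved that the invariant characteristic cohomology (ICC) is the quotient of $H^\bullet(\check D)$ by the classes that integrate to zero over these Schubert VHS. For germs of VHS this cannot be improved. The ICC was, however, introduced to supply invariants of \emph{global} VHS, those with quasi-projective base, and a Schubert VHS need not come from a global one. So we ask: \emph{which characteristic classes vanish on a global variation of Hodge structure?}

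Theorem \ref{T:ker} answers the question for each global VHS. The simple factors of the algebraic monodromy group determine a subdomain $D_1\times\cdots\times D_t\subset D$. Let $r(J)$ be the rank of the period map to $\prod_{i\in J}D_i$. Then $\Phi^*c=0$ if and only if $c$ integrates to zero over every product $X_1\times\cdots\times X_t$ of Schubert varieties $X_i\subset\check D_i$ such that
$$
  \sum_{i\in J}\dim X_i \ \le \ r(J) \qquad\hbox{for all } J\subset\{1,\ldots,t\}\,.
$$
When the monodromy is Zariski dense in a simple group this has the following consequences (Corollary \ref{C:simple}).
\begin{itemize}
\item[(i)] The characteristic forms satisfy no relations beyond those of $H^\bullet(\check D)$ and those imposed by the rank of $\Phi$.
\item[(ii)] Over a projective base, every Schubert class of degree at most the rank is, up to a fixed sign, strictly positive.
\end{itemize}

The second main result, Theorem \ref{T:univ}, identifies the classes that vanish on \emph{all} global VHS, when $D$ is a period domain or any other Hodge domain of a classical group. They are the classes that vanish on an explicit finite list of Hermitian symmetric subvarieties of $\check D$. It makes no difference whether one asks for the vanishing of forms or of cohomology classes. For period domains, Corollary \ref{C:new} compares the answer with Robles's theorem.
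\begin{itemize}
\item[(iii)] In odd weight, and in weight $2m$ if $\min(h^{m,m},h^{m+1,m-1})\le2$, every nonzero class of the ICC is nonzero on some VHS over a projective manifold.
\item[(iv)] In all other cases there are further relations. For example, every global VHS of weight two with $h^{2,0}=p\ge3$ and $h^{1,1}=q\ge3$ satisfies
$$
  c_p(\cF^2)\,c_{q-2}(\cF^1) \ = \ 0\,,
$$
although this class is nonzero in the ICC.
\end{itemize}

One would like the Hermitian subdomains to detect the universal relations in every Hodge domain. The last result, Theorem \ref{T:E6}, shows that this is false. There is a class on an $E_6$ domain that vanishes on all Hermitian subdomains, but whose characteristic form is nonzero on a VHS constructed by Kr\"amer--Litt--Maculan \cite{KLM}. We obtain the universal relations among characteristic forms for that domain, but not for the exceptional domains in general. For those, Theorem \ref{T:ker} leaves open which ranks $r(J)$ occur.

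\smallskip

It is known that global VHS are more constrained than germs. Khelifa \cite{Kh} bounded the rank of integral VHS of level at least three, and Grushevsky--Mondello--Salvati Manni--Tsimerman \cite{GMST} found the maximal dimension of a compact subvariety of $\cA_g$. Both works rest on the Ax--Schanuel theorem (see \cite{BT}), through the principle that likely intersections exist \cite{ES,KU}. Proposition \ref{P:gp} below is an infinitesimal form of that principle, and should be regarded as a tool rather than a new result; compare also Gao's formula for the rank of the Betti map \cite{Ga}. Since our monodromy groups need not be discrete, we prove it directly, by the differential method of Ax \cite{Ax} and of \cite{BCFN}. Statement (ii) is an analog of the Fulton--Lazarsfeld theorem on ample bundles \cite{FL}. Homology classes of Hermitian subdomains were compared with those of Schubert VHS by Kerr--Robles \cite{KR}.

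\tableofcontents

\section{Preliminaries}

Sections \ref{S:dom} and \ref{S:schub} fix notation and recall the results of \cite{R1}. Characteristic forms are defined in Section \ref{S:forms}, and global VHS in Section \ref{S:glob}. Homology and cohomology have complex coefficients.

\subsection{Hodge domains}\label{S:dom}

Let $G$ be a connected complex semisimple group, $G_\bR$ a connected real form, and $\ttT\in\bi\fg_\bR$ the grading element of a polarized Hodge structure $\varphi$ on $\fg_\bR$. Thus $\fg=\op_{j\in\bZ}\,\fg_j$ under $\tad\ttT$, we have $\overline{\fg_j}=\fg_{-j}$, and $\sigma(x)=(-1)^j\bar x$, for $x\in\fg_j$, is the conjugation of a compact real form $G_c$. The Killing form and $\sigma$ give a Hermitian inner product $\langle\cdot,\cdot\rangle$ on $\fg$ and on its exterior powers. Let $G_0\subset P\subset G$ be the connected subgroups with Lie algebras $\fg_0$ and $\fp=\fg_{\ge0}$. The \emph{Hodge domain} is the open orbit $D=G_\bR\cdot o$ in the \emph{compact dual} $\check D=G/P$.

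A holomorphic map to $\check D$ is \emph{horizontal} if it is tangent to $G\times_P(\fg_{\ge-1}/\fp)$. The image of its differential, translated to $o$, is an abelian subspace $\fe\subset\fg_{-1}$. The group $P$ acts on $\fg_{-1}\simeq\fg_{\ge-1}/\fp$ through $G_0$.

Let $\fm\subset\fg$ be a semisimple subalgebra stable under conjugation and $\tad\ttT$. Then $M_\bR\cdot o$ is a Hodge domain with compact dual $M\cdot o$. We call it, and its $G_\bR$--translates, \emph{subdomains} of $D$. The subdomain is \emph{Hermitian} if $\fm\subset\fg_{-1}\op\fg_0\op\fg_1$.

\subsection{Schubert variations of Hodge structure}\label{S:schub}

Fix a $\sigma$--stable Cartan subalgebra containing $\ttT$, and positive roots $\Delta^+\subset\Delta(\fp)$. For $w$ in the Weyl group set $\Delta(w)=\Delta^+\cap w\Delta^-$. Let $W^\varphi$ be the set of $w$ with $\Delta(w)\subset\Delta(\fg_{>0})$. For $w\in W^\varphi$ let $\fn_w$ be the sum of the root spaces of the roots in $-\Delta(w)$, and put
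$$
  X_w \ = \ \overline{\exp(\fn_w)\cdot o}\,.
$$
This is a Schubert variety of dimension $|w|$. The classes $[X_w]$ form a basis of $H_\bullet(\check D)$; let $\{\bx_w\}$ be the dual basis. Set
$$
  W_\cI=\{w\in W^\varphi \mid \fn_w\subset\fg_{-1}\}\,,\qquad
  W_\cI(k)=\{w\in W_\cI\mid |w|=k\}\,.
$$
For $w\in W_\cI(k)$, let $\bI_w\subset\tw^k\fg_{-1}$ be the $G_0$--module generated by the line $\tw^k\fn_w$, and let $\pi_w$ be the orthogonal projection onto it.

The $G_\bR$--invariant forms on $D$ and the $G_c$--invariant forms on $\check D$ are both given by the complex $(\tw^\bullet(\fg/\fg_0)^*)^{G_0}$. So $H^\bullet(\check D)$ is also the cohomology of the invariant forms on $D$, and there is a natural map $p_\cI$ from it to the ICC.

\begin{theorem}[Robles {\cite[\S\S3.5, 3.6, 4.2]{R1}}]\label{T:R}
\
\begin{itemize}
\item[(a)] The variety $X_w$ is horizontal if and only if $w\in W_\cI$.
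\item[(b)] The $\bI_w$ are irreducible and pairwise inequivalent. If $\fe\subset\fg_{-1}$ is abelian, then $\tw^k\fe$ lies in $\bI_k=\bigoplus_{w\in W_\cI(k)}\bI_w$.
\item[(c)] The map $p_\cI$ is onto, and its kernel is spanned by the $\bx_w$ with $w\notin W_\cI$.
\end{itemize}
\end{theorem}

\noindent Parts (b) and (c) rest on Kostant's theorem \cite{Ko}. In \cite{R1} the domain is normalized so that $\fg_{-1}$ generates $\fg_{<0}$. The proofs of these statements do not use the normalization, and we do not impose it.

\subsection{Characteristic forms}\label{S:forms}

\begin{lemma}\label{L:form}
There are constants $a_w>0$ with the following property. Let $\alpha$ be a closed invariant form on $D$ representing $\sum c_w\bx_w\in H^{2k}(\check D)$. Then the restriction of $\alpha$ to $\fg_{-1}\op\fg_1$ has type $(k,k)$, and
\begin{equation}\label{E:form}
  \alpha(\e\wedge\bar\e') \ = \ (-1)^k\,\bi^{k^2}\sum_{w\in W_\cI(k)}a_w\,c_w\,
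  \langle\pi_w\e,\pi_w\e'\rangle \qquad\hbox{for all }\e,\e'\in\bI_k\,.
\end{equation}
\end{lemma}

\begin{proof}
The type is forced by invariance under $\ttT$. By Theorem \ref{T:R}(b) and Schur's lemma, $\alpha(\e\wedge\sigma\e')=\bi^{k^2}\sum b_w\langle\pi_w\e,\pi_w\e'\rangle$ for some constants $b_w$. Regard $\alpha$ as a $G_c$--invariant form on $\check D$ and integrate it over $X_w$, with $w\in W_\cI(k)$. The tangent spaces of the open cell are $G_c$--translates of points of $G_0\cdot\fn_w\subset\bP\bI_w$. So $c_w$ is $b_w$ times a fixed positive multiple of the volume of $X_w$. Finally, $\bar\e'=(-1)^k\sigma\e'$.
\end{proof}

Let $\Phi:\wt S\to D$ be a horizontal map on the universal cover of $S$, equivariant for a representation $\rho:\pi_1(S)\to G_\bR$. By the lemma, the form $\Phi^*\alpha$ on $S$ depends only on the class $c$ of $\alpha$. We call it the \emph{characteristic form} $\Phi^*c$. The map $\Phi^*$ is a ring homomorphism, and is compatible with restriction to subdomains and with projection to factors. It takes the Chern classes of the tautological bundles to the Chern forms of the Hodge bundles. It kills $\ker p_\cI$, and each $(-1)^{|w|}\Phi^*\bx_w$ is semipositive.

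The lemma also shows that the class of a horizontal subvariety of $\check D$ is a combination of the $[X_w]$ with $w\in W_\cI$, as was proved in \cite[\S4.4]{R2}. We call these combinations \emph{horizontal classes}.

\subsection{Global variations}\label{S:glob}

\begin{definition}
The VHS $\Phi$ is \emph{global} if $S$ is a smooth connected quasi-projective variety and the local monodromies at infinity are quasi-unipotent.
\end{definition}

\noindent The second condition is automatic if $S$ is projective or the VHS is integral. The monodromy group $\Gamma=\rho(\pi_1(S))$ need not be discrete. We use three standard facts about global VHS \cite[(4.13), (7.22), (7.25)]{Sc}; for variations without a lattice see \cite[\S1]{De} and \cite{Dg}.
\begin{itemize}
\item[(F1)] The Hodge bundles are algebraic subbundles of the flat bundle, when the latter is given its regular singular algebraic structure.
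\item[(F2)] The Hodge components of a flat global section are flat. In particular, a global VHS with trivial monodromy is constant.
\item[(F3)] The monodromy representation is semisimple.
\end{itemize}

A finite \'etale cover of $S$ does not change $\ker\Phi^*$. So we may assume that the Zariski closure $M$ of $\Gamma$ is connected, that $\Gamma$ lies in the connected real group $M_\bR$, and that $o\in\Phi(\wt S)$. The next lemma is the structure theorem \cite[(III.A)]{GGK} with real coefficients.

\begin{lemma}\label{L:str}
The algebra $\fm$ is reductive and stable under $\tad\ttT$, and $\Phi(\wt S)\subset M_\bR\cdot o$.
\end{lemma}

\begin{proof}
By (F3), $M$ is reductive. So $\fm$ is the annihilator in $\fg$ of the $M$--invariant tensors on $\fg$. Let $\ttT_s$ be the grading element of $\Phi(s)$. By (F2), $\ttT_s$ preserves the space of these tensors, and its action there does not depend on $s$. Hence $[\ttT_s,\fm]\subset\fm$ and $\ttT_s-\ttT\in\fm$. Along a path $s(u)$, write $\frac{d}{du}\ttT_s=[y(u),\ttT_s]$, where $y(u)\in\fg_\bR$ has no component of $\ttT_s$--degree zero. The left side lies in $\fm$, which is graded, so $y(u)\in\fm_\bR$. Integrating $y$ shows that the path stays in $M_\bR\cdot o$.
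\end{proof}

The centre of $\fm$ lies in $\fg_0$, because a connected group normalizing a torus centralizes it. Each simple ideal is stable under $\tad\ttT$ and $\sigma$, hence under conjugation. Let $\fm^1,\ldots,\fm^t$ be the simple ideals not contained in $\fg_0$, and $D_1,\ldots,D_t$ their subdomains. Then
$$
  D_\Phi \ = \ M_\bR\cdot o \ = \ D_1\times\cdots\times D_t\,,
$$
and $\Phi$ is a global VHS in $D_\Phi$ whose monodromy is Zariski dense in the adjoint group of $\op\,\fm^i$. For $J\subset\{1,\ldots,t\}$ let $\Phi_J$ be the projection of $\Phi$ to $\prod_{i\in J}D_i$, and let $r(J)$ be its generic rank.

\section{Characteristic forms of a global variation}

\subsection{The kernel}

The Schubert varieties of $\check D_\Phi=\prod\check D_i$ are the products $X_w=X_{w_1}\times\cdots\times X_{w_t}$. Set
\begin{equation}\label{E:WPhi}
  W_\Phi \ = \ \Big\{ w=(w_1,\ldots,w_t) \ \Big| \ \sum_{i\in J}|w_i|\le r(J)
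  \hbox{ for all } J\Big\}\,.
\end{equation}

\begin{theorem}\label{T:ker}
Let $\Phi$ be a global VHS in a Hodge domain $D$.
\begin{itemize}
\item[(a)] For every $w\in W_\Phi$, the variety $X_w\subset\check D_\Phi$ is a Schubert VHS.
\item[(b)] The forms $\Phi^*\bx_w$ with $w\in W_\Phi$ are linearly independent, and $\Phi^*\bx_w=0$ for the other classes $\bx_w$ of $\check D_\Phi$.
\end{itemize}
Consequently, a class $c\in H^\bullet(\check D)$ satisfies $\Phi^*c=0$ if and only if $\int_{X_w}c=0$ for all $w\in W_\Phi$.
\end{theorem}

\noindent The theorem is proved in Section \ref{S:pf}. With Lemma \ref{L:form}, the case $t=1$ gives the following.

\begin{corollary}\label{C:simple}
Let $G$ be simple, and let $\Phi$ be a global VHS of generic rank $r$ with Zariski dense monodromy.
\begin{itemize}
\item[(a)] The kernel of $\Phi^*$ is $H^{>2r}(\check D)$.
\item[(b)] If $\fe\subset\fg_{-1}$ is the image of $d\Phi$ at a general point, then $G_0\cdot\tw^k\fe$ spans $\bI_k$ for all $k\le r$.
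\item[(c)] If $S$ is projective of dimension $n$, with K\"ahler form $\omega$, then
$$
  (-1)^{|w|}\int_S\Phi^*\bx_w\wedge\omega^{n-|w|} \ > \ 0
  \qquad\hbox{for all } w\in W^\varphi \hbox{ with } |w|\le r\,.
$$
\end{itemize}
\end{corollary}

\begin{example*}
The top Chern class of the Hodge bundle on $\cA_g$ is, up to sign, one of the $\bx_w$, and it vanishes in rational cohomology \cite{vdG}. By (c), a compact subvariety of $\cA_g$ with Zariski dense monodromy has dimension at most $g-1$. This is the upper bound of \cite[Theorem A]{GMST}.
\end{example*}

\subsection{General position}\label{S:gp}

For the rest of this section we replace $D$ by $D_\Phi$. Thus $G=G^1\times\cdots\times G^t$ is a product of simple adjoint groups, and $\Gamma$ is Zariski dense. Set
$$
  \wt\cQ \ = \ \{(s,g)\in\wt S\times G \mid \Phi(s)=g\cdot o\}\,.
$$
This is a connected manifold, and we regard $\Phi$ also as a map on $\wt\cQ$. By (F1), $\cP=\pi_1(S)\backslash(\wt S\times G)$ is an algebraic principal $G$--bundle with an algebraic flat connection, and $\cQ=\pi_1(S)\backslash\wt\cQ$ is an algebraic $P$--subbundle. For $y=(s,g)\in\wt\cQ$ let
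$$
  \fe(y) \ = \ g^{-1}_*\,d\Phi(T_s\wt S) \ \subset \ \fg_{-1}\,.
$$
A subscript $J$ denotes the projection to the factors indexed by $J$.

\begin{proposition}\label{P:gp}
Let $H=\prod H^i$, with $H^i\subset G^i$ algebraic subgroups, and set $N=\fg/(\fh+\fp)$. For general $y$, either the map $\fe(y)\to N$ is surjective, or there is a nonempty $J$ such that $\fe(y)_J\to N_J$ is injective and not surjective.
\end{proposition}

Define $f:\wt\cQ\to G/H$ by $f(s,g)=gH$. Say that $x\in\fg$ is \emph{tangent to $f$} if the vector field of $x$ on $G/H$ lies in the image of $df$ wherever $f$ has maximal rank. By analytic continuation, it is enough to check this on a nonempty open subset of $\wt\cQ$.

\begin{lemma}\label{L:Ax}
If no nonzero $x\in\fg$ is tangent to $f$, then $\ker df\subset\ker d\Phi$ at a general point of $\wt\cQ$.
\end{lemma}

\begin{proof}
Consider the smooth variety $\cR=\cQ\times_S\cP=\pi_1(S)\backslash(\wt\cQ\times G)$. The flat connection is an algebraic subbundle $\cH\subset T\cR$ whose leaves are the images of the $\wt\cQ\times\{a\}$. The formula $F(y,a)=a^{-1}f(y)$ defines a morphism $F:\cR\to G/H$. Let $\ell$ be the maximal rank of $f$. At a point $u\in\cR$ where $dF|_\cH$ has rank $\ell$, the map $F$ sends the germ of the leaf onto a smooth $\ell$--dimensional germ $Z_u$ at $F(u)$.

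Choose \'etale coordinates $z_1,\ldots,z_n$ on an open subset of $G/H$, and a nonempty affine open $\cR'\subset\cR$, such that $z_1,\ldots,z_\ell$ are coordinates on $Z_u$ for all $u\in\cR'$. Choose regular sections $\xi_1,\ldots,\xi_\ell$ of $\cH$ over $\cR'$ with $\xi_i(z_j\circ F)=\delta_{ij}$ for $j\le\ell$. The regular functions
\begin{equation}\label{E:jets}
  \xi_{i_1}\cdots\xi_{i_k}(z_j\circ F)\,,\qquad k\ge0\,,\ 1\le j\le n\,,
\end{equation}
give the coordinates of $F(u)$ and all the derivatives of the functions whose graph is $Z_u$. Select finitely many of them, $b=(b_1,\ldots,b_m)$, whose differentials form a basis of the $\bC(\cR)$--span of the differentials of all of them. Shrink $\cR'$ so that $b$ is a submersion. Let $L$ be a connected component of a fibre of $b$. It is smooth and quasi-projective, and every function \eqref{E:jets} is constant on it. So $F(u)$ and $Z_u$ are locally constant on $L$.

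We claim that $L$ is tangent to $\cH$. Let $(y(\tau),a(\tau))$ be a local lift of a curve in $L$, and put $g(\tau)=a(\tau)a(0)^{-1}$. Let $Z$ be the image under $f$ of a small neighborhood of $y(0)$. For small $\tau$, the element $g(\tau)$ carries the germ of $Z$ at $f(y(0))$ to the germ of $Z$ at $f(y(\tau))$. By the identity theorem it carries a fixed small connected neighborhood of $f(y(0))$ in $Z$ into $Z$. So $g'(0)$ is tangent to $f$, and therefore zero. This proves the claim.

The projection $L\to\cP$ is thus a flat section of the pull-back of $\cP$ to $L$. By (F2), the VHS induced on $L$ is constant. On the other hand, the functions \eqref{E:jets} are locally constant along the fibres of $F$ within a leaf, so $TL$ contains $\cH\cap\ker dF\simeq\ker df$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:gp}]
After translation by $g^{-1}$, the image of $df$ at $y=(s,g)$ is $(\fe(y)+\fp+\fh)/\fh$. So $f$ is a submersion at $y$ if and only if $\fe(y)\to N$ is surjective.

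The elements tangent to $f$ form a subspace of $\fg$. It is stable under $\Gamma$, because $f$ is equivariant, and so it is an ideal $\op_{i\notin J}\,\fg^i$. If $J$ is empty, then $f$ is generically a submersion. Suppose that $J$ is not empty, and let $f_J$ be the map associated with $\Phi_J$ and $H_J$. The image of $df$ is the sum of the image of $df_J$ and the full tangent spaces of the other factors. So an element of $\fg_J$ that is tangent to $f_J$ is tangent to $f$, and hence is zero. In particular $f_J$ is nowhere a submersion, and $\fe(y)_J\to N_J$ is not surjective.

Let $\xi\in\fe(y)_J$ map to zero in $N_J$, and write $\xi\equiv\eta$ modulo $\fp_J$, with $\eta\in\fh_J$. There is a tangent vector of $\wt\cQ_J$ on which $g^{-1}dg$ takes the value $\eta$. It lies in $\ker df_J$, and $g_*^{-1}d\Phi_J$ maps it to $\xi$. By Lemma \ref{L:Ax}, $\xi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:ker}}\label{S:pf}

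\subsubsection*{Step 1: vanishing}
Suppose that $k=\sum_{i\in J}|w_i|>r(J)$. Then $\Phi^*\bx_w$ has the factor $\Phi_J^*\bx_{w_J}$. This is the pull-back of a $2k$--form under a holomorphic map of rank less than $k$, so it is zero.

\subsubsection*{Step 2: non-vanishing}
Let $w\in W_\Phi$ and $k=|w|$. Take for $\fh$ the Borel subalgebra with roots $w\Delta^-$. The roots that do not occur in $\fh+\fp$ are those of $-\Delta(w)$. So $N\simeq\fn_w$, and $\fe(y)\to N$ is the projection along the other root spaces. The second alternative of Proposition \ref{P:gp} would give $r(J)<\sum_{i\in J}|w_i|$, contrary to \eqref{E:WPhi}. Therefore $\fe(y)$ projects onto $\fn_w$ for general $y$.

Since $\fe(y)\subset\fg_{-1}$, this forces $\fn_w\subset\fg_{-1}$, and (a) follows from Theorem \ref{T:R}(a). Moreover, some $\e\in\tw^k\fe(y)$ is not orthogonal to the line $\tw^k\fn_w\subset\bI_w$. So $\pi_w\e\ne0$. This condition is preserved by $G_0$, so it does not depend on the frame $g$, which may then be taken in $G_\bR$. By \eqref{E:form}, $\Phi^*\bx_w\ne0$.

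\subsubsection*{Step 3: independence}
Suppose that $c=\sum c_w\bx_w\in H^{2k}(\check D)$ satisfies $\Phi^*c=0$, and let $\alpha$ represent $c$. We separate the holomorphic and antiholomorphic variables, so that the monodromy can act on the former alone.

The $G$--orbit $\cO\simeq G/G_0$ of $(o,\bar o)$ is Zariski open in $G/P\times G/\overline P$. The element $\alpha\in(\tw^{2k}(\fg/\fg_0)^*)^{G_0}$ defines a $G$--invariant algebraic form $\Omega$ on $\cO$. Its pull-back under the map $D\to\cO$, $x\mapsto(x,\bar x)$, is $\alpha$. Consider the map
$$
  \Psi(s,s') \ = \ \big(\Phi(s)\,,\,\overline{\Phi(s')}\big)\,,
$$
which is holomorphic on the product of $\wt S$ with its conjugate manifold. The set $\Psi^{-1}(\cO)$ contains the diagonal, and it is connected, being the complement of a proper analytic subset. The holomorphic form $\Psi^*\Omega$ restricts to zero on the diagonal, a totally real submanifold of maximal dimension. Hence $\Psi^*\Omega=0$.

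Fix $s\in\wt S$ and translate by $G_\bR$ so that $\Phi(s)=o$. Let $\e\in\tw^kd\Phi(T_s\wt S)$. The function
$$
  \psi(g) \ = \ \Omega_{(g\cdot o,\,\bar o)}(g_*\e\wedge\bar\e)
$$
is regular on a Zariski open subset of $G$ that contains $G_0$. Evaluating $\Psi^*\Omega$ at the points $(\gamma s,s)$, with $\gamma\in\pi_1(S)$, shows that $\psi$ vanishes at the elements of $\Gamma$ in this subset. By Zariski density, $\psi=0$. For $g\in G_0$, \eqref{E:form} now gives
$$
  \sum_{w\in W_\cI(k)}a_w\,c_w\,\langle g\,\pi_w\e,\pi_w\e\rangle \ = \ 0\,.
$$
The terms are matrix coefficients of inequivalent irreducible $G_0$--modules, so each is zero. Taking $g=1$, we find that $c_w\,\pi_w\e=0$ for all $s$ and $\e$. By Step 2, $c_w=0$ for every $w\in W_\Phi$. This proves (b).

The final assertion of the theorem follows because the restriction of any class $c$ to $\check D_\Phi$ is $\sum_w(\int_{X_w}c)\,\bx_w$. \hfill\qed

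\section{Universal relations}

The main result of this section is stated in Section \ref{S:std} and proved in Section \ref{S:pfu}, after three lemmas. The new relations are verified in Section \ref{S:pfc}.

\subsection{Standard subvarieties}\label{S:std}

Let $V=\op V_j$ be a complex vector space graded by $\bZ$ or by $\frac12+\bZ$, and set $h_j=\dim V_j$. We allow $V$ to carry no bilinear form, or a nondegenerate skew or symmetric form that pairs $V_j$ with $V_{-j}$. Let $G$ be $\mathrm{SL}(V)$, $\mathrm{Sp}(V)$ or $\mathrm{SO}(V)$ accordingly, and let $\check D(V)$ be the $G$--orbit of the flag $(V_{\ge j})$. The corresponding Hodge domains $D(V)$ are the \emph{classical} ones. We say that $V$ is of \emph{even type} if the form is symmetric and the grading is integral.

A period domain of weight $n$ is classical, with $V_j=V^{n/2+j,\,n/2-j}$. It is of even type exactly when $n$ is even. (We work on one connected component. The monodromy of any polarized VHS lies in the connected group after a finite \'etale cover.)

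\begin{definition}
Let $V$ be of even type. A \emph{standard subvariety} of $\check D(V)$ is a product $\prod Y(U)$, taken over the summands $U$ of a graded orthogonal decomposition of $V$ into \emph{blocks} of the following kinds.
\begin{itemize}
\item[(C)] $U$ is arbitrary, and $Y(U)$ is the base point.
\item[(G)] $U=E\op E^*$, where $E=E_j\op E_{j-1}$ and $E^*$ are isotropic and $j\ge1$. Here $Y(U)=\tGr(\dim E_j,E)$.
\item[(Q)] $U=U_1\op U_0\op U_{-1}$ has dimensions $(1,a,1)$, and $Y(U)=\check D(U)$ is the quadric $Q^a$.
\item[(T)] $U=U'\ot U''$, where $U'$ and $U''$ are concentrated in degrees $\pm\frac12$ and are both symplectic or both orthogonal. Here $Y(U)=\check D(U')\times\check D(U'')$ is a product of two Lagrangian Grassmannians or of two spinor varieties.
\end{itemize}
\end{definition}

\noindent Up to the action of $G_0$ there are finitely many standard subvarieties.

\begin{theorem}\label{T:univ}
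Let $D=D(V)$ be a classical Hodge domain and $c\in H^\bullet(\check D)$. The following are equivalent.
\begin{itemize}
\item[(a)] The form $\Phi^*c$ is zero for every global VHS $\Phi$ in $D$.
\item[(b)] The class $[\Phi^*c]\in H^\bullet(S)$ is zero for every VHS in $D$ over a projective manifold $S$.
\item[(c)] The class $c$ restricts to zero on the compact dual of every Hermitian subdomain.
\item[(d)] If $V$ is of even type, $c$ restricts to zero on every standard subvariety. If $V$ is not of even type, $c\in\ker p_\cI$.
\end{itemize}
\end{theorem}

Call these classes the \emph{universal relations}. They form an ideal containing $\ker p_\cI$. For $V$ of even type, let $\cE$ be the dual of the tautological bundle with fibre $V_{\ge1}$. We write $s_\lambda$ for the Schur polynomials, normalized by $s_{(1^j)}=c_j$, and abbreviate $s_j=s_{(j)}$.

\begin{corollary}\label{C:new}
Let $V$ be of even type, and set $p=h_1$ and $q=h_0$. If $\min(p,q)\le2$, then the ideal of universal relations is $\ker p_\cI$. If $p,q\ge3$, then
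$$
  s_{(q-1,1^{p-1})}(\cE)
$$
is a universal relation that does not lie in $\ker p_\cI$.
\end{corollary}

\noindent In weight two $\cE=(\cF^2)^*$ has rank $p$, and this class is $c_p(\cE)\,s_{q-2}(\cE)=\pm\,c_p(\cF^2)\,c_{q-2}(\cF^1)$.

\subsection{Three lemmas}

The first lemma splits a Schubert VHS into factors. For the special linear and symplectic groups it follows from Robles's description of the maximal Schubert VHS \cite[\S3.5]{R1}. Blocks of kinds (C) and (G) make sense for every $V$. When $V$ has no form, a block of kind (G) means just a space $E_j\op E_{j-1}$, with $j$ arbitrary.

\begin{lemma}\label{L:split}
Let $X_w\subset\check D(V)$ be a Schubert VHS. Then $V$ is the sum of blocks of kinds {\rm(C)} and {\rm(G)} and one further summand $U$, in such a way that $X_w=X'\times X''$, with $X'$ contained in the product of the Grassmannians and $X''\subset\check D(U)$. The summand $U$ has the following shape.
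\begin{itemize}
\item[(a)] If $V$ has no form, or is symplectic with integral grading, then $U=0$.
\item[(b)] If $V$ has a form and half-integral grading, then $U=U_{1/2}\op U_{-1/2}$.
\item[(c)] If $V$ is of even type, then $U=U_1\op V_0\op U_{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a basis of $V$ consisting of vectors $v_a$ of distinct weights $\mu_a$. If a root vector of $\fn_w$ takes $v_a$ to a nonzero multiple of $v_b$, call $v_a$ a source and $v_b$ a target. Suppose that $v_b$ is both, say $v_a\mapsto v_b\mapsto v_c$. The two roots involved have sum $\mu_c-\mu_a\ne0$. This is not a root, because $\fn_w$ is abelian. So $V$ is orthogonal and $\mu_c=-\mu_a$, which forces $v_b\in V_0$.

Let $A_j,B_j\subset V_j$ be the spans of the sources and of the targets. We have shown that $A_j\cap B_j=0$, unless $V$ is of even type and $j=0$. So, outside even type, the $\fn_w$--module $V$ is the direct sum of the $E^j=A_j\op B_{j-1}$ and a trivial module. The form, if there is one, pairs $E^j$ with $E^{1-j}$. In case (b) we put $U=E^{1/2}$. In even type the same decomposition holds once $E^1$ and $E^0$ are replaced by $U=A_1\op V_0\op B_{-1}$. Each root vector of $\fn_w$ acts on only one of the resulting summands, so $X_w$ is a product.
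\end{proof}

For $V$ of even type, let $\St(V)\subset H_\bullet(\check D(V))$ be the sum of the images of the homology groups of the standard subvarieties. It has the following two properties. The first holds by definition, and the second by Lemma \ref{L:split}(a).
\begin{itemize}
\item[(S1)] If $V=\op V^i$ is a graded orthogonal sum, then $\bigotimes\St(V^i)$ maps into $\St(V)$.
\item[(S2)] If $V=E\op E^*$, with $E$ and $E^*$ graded and isotropic, then the horizontal classes of $\check D(E)$ map into $\St(V)$.
\end{itemize}

\begin{lemma}\label{L:low}
Let $V$ be of even type. Every horizontal class of complex dimension at most $h_0$ lies in $\St(V)$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:split}(c) and (S1), we may assume that $V=V_1\op V_0\op V_{-1}$, with dimensions $(p,q,p)$ and $p,q\ge1$. It suffices to show that a class $c\in H^{2k}(\check D(V))$, with $k\le q$, is zero if it vanishes on all standard subvarieties.

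Let $\cF=\cE^*$. By Borel's presentation, the cohomology ring is generated by the $c_i(\cE)$ and, if $q$ is even, the Euler class $e$ of $\cF^\perp/\cF$. The class $e^2$ is a polynomial in the $c_i(\cE)$. Also $e\,c_p(\cE)=0$, since up to sign this is the Euler class of the trivial bundle $V$. Thus
$$
  c \ = \ f(\cE) \ + \ e\sum_\lambda g_\lambda\,s_\lambda(\cE)\,,
$$
where $f$ is a symmetric polynomial of degree $k$ in $p$ variables, and each $\lambda$ has fewer than $p$ parts. The second term is absent if $q$ is odd. A reflection of $V_0$ permutes the standard subvarieties, preserves $\cE$, and changes the sign of $e$. So each of the two terms vanishes on all standard subvarieties.

Let $a_1+\cdots+a_p=k$. Since $k\le q$, there is a standard subvariety $Q^{a_1}\times\cdots\times Q^{a_p}$, where $Q^0$ stands for a point. The integral of $f(\cE)$ over it is a power of $2$ times the coefficient of $x_1^{a_1}\cdots x_p^{a_p}$ in $f$. Hence $f=0$.

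Let $q=2b$. On the standard subvariety $\tGr(p,p+b)$ we have $e=\pm s_b(\cE)$. Each $\lambda$ has $|\lambda|=k-b\le b$, so Pieri's rule gives $e\,s_\lambda=\pm s_{(b,\lambda)}$. These are distinct Schubert classes of the Grassmannian. Hence all $g_\lambda=0$.
\end{proof}

\begin{lemma}\label{L:bound}
Let $G$ be simple and $\ttT\ne0$, and let $\Phi$ be a global VHS of generic rank $r$ with Zariski dense monodromy. Let $U$ be a nontrivial irreducible self-dual $\fg$--module on which $\ttT$ has integer eigenvalues. Then $U_0$ and $U_{\pm1}$ are nonzero, and $r\le\dim U_0$.
\end{lemma}

\noindent This is an application of Proposition \ref{P:gp} in the spirit of \cite{Kh}. It is proved in Appendix \ref{A:bound}.

\subsection{Proof of Theorem \ref{T:univ}}\label{S:pfu}

Clearly (a) implies (b). Let $M_\bR\cdot o$ be a Hermitian subdomain with compact dual $Y$. By \cite{Bo}, $M_\bR$ has a torsion-free cocompact lattice. The quotient of the subdomain is a projective manifold $S$ carrying a VHS in $D$. Invariant forms on a symmetric space are harmonic, so $H^\bullet(Y)\to H^\bullet(S)$ is injective. Thus (b) implies (c).

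A standard subvariety is the orbit of $o$ under a semisimple group $M$, normalized by $\ttT$, with $\fm\subset\fg_{-1}\op\fg_0\op\fg_1$. If $V$ is not of even type, then Lemma \ref{L:split} places each Schubert VHS inside an orbit of the same kind. Choose a maximal compact subgroup of $M\cdot\exp(\bC\ttT)$ containing the circle $\varphi$. Maximal compact subgroups of $G$ that contain this circle are conjugate under its centralizer $G_0$. So after conjugation by $G_0$ the algebra $\fm$ is $\sigma$--stable, and the orbit is the compact dual of a Hermitian subdomain. Thus (c) implies (d).

It remains to prove that (d) implies (a). If $V$ is not of even type this is Lemma \ref{L:form}. Let $V$ be of even type, and let $\Phi$ be a global VHS. Put $r_i=r(\{i\})$ and
$$
  C \ = \ \bigotimes_{i=1}^t H_{\le2r_i}(\check D_i) \ \subset \ H_\bullet(\check D_\Phi)\,.
$$
By Theorem \ref{T:ker}(a), each factor consists of horizontal classes. Since $C$ contains $[X_w]$ for all $w\in W_\Phi$, it suffices by Theorem \ref{T:ker} to prove that
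\begin{equation}\label{E:goal}
  \hbox{$C$ maps into $\St(V)$.}
\end{equation}

\subsubsection*{Step 1: reduction to an irreducible module}
Let $\fm'=\op\,\fm^i$ and write $\ttT=\ttT'+\ttZ$, where $\ttT'\in\fm'$ and $\ttZ$ centralizes $\fm'$. As a module for $\fm'\op\bC\ttZ$, the space $V$ is an orthogonal sum of irreducible nondegenerate submodules and of pairs $E\op E^*$ of isotropic submodules. All of these are graded. The diagonal map of $\check D_\Phi$ sends $C$ into $C\ot C$. So by (S1) it is enough to prove \eqref{E:goal} for each summand. For $E\op E^*$ it follows from (S2).

We may therefore assume that $V$ is irreducible. Then $\ttZ$ acts by a scalar, which is zero because $\ttZ$ preserves the form. So $V=\bigotimes_{i\in J}V^i$, where $V^i$ is a nontrivial irreducible self-dual $\fm^i$--module. Each $V^i$ is symplectic or orthogonal, with integral or half-integral grading. If $J$ is empty there is nothing to prove.

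\subsubsection*{Step 2: all the $V^i$ are of even type}
By Lemma \ref{L:bound}, $r_i\le h_0(V^i)$. If $V'$ and $V''$ both have $h_0,h_{\pm1}\ge1$, then so does $V'\ot V''$, and
$$
  h_0(V'\ot V'') \ \ge \ h_0(V')\,h_0(V'')+2 \ \ge \ h_0(V')+h_0(V'')\,.
$$
Hence $\sum_{i\in J}r_i\le h_0(V)$. So the image of $C$ is spanned by horizontal classes of dimension at most $h_0(V)$, and Lemma \ref{L:low} gives \eqref{E:goal}.

\subsubsection*{Step 3: some $V^i$ is not of even type}
Write $V=V'\ot V''$ with $V'=V^i$. The two factors have forms of the same symmetry, and their gradings are both integral or both half-integral. So $V''$ is not of even type either. The image of $C$ in the homology of $\check D(V')\times\check D(V'')$ is spanned by products of horizontal classes. By Lemma \ref{L:split}, it lies in the sum of the images of the groups $H_\bullet(Y'\times Y'')$. Here $Y'$ is a product of Grassmannians and a factor $\check D(U')$, where $U'$ is zero or concentrated in degrees $\pm\frac12$, and likewise for $Y''$.

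A graded space with a form that is not of even type is the sum of two graded isotropic subspaces. Applying this to the constant blocks, we obtain
$$
  V'=U'\op E'\op E'^*\,,\qquad V''=U''\op E''\op E''^*\,,
$$
as modules for the groups acting on $Y'$ and $Y''$. Therefore
$$
  V \ = \ (U'\ot U'')\ \op\ E\op E^*\,,\qquad E=(E'\ot V'')\op(U'\ot E'')\,.
$$
The first summand is a block of kind (T). The map $Y'\times Y''\to\check D(E)$ is horizontal, so it sends every homology class to a horizontal class. By (S2), (S1) and the diagonal map of $Y'\times Y''$, the group $H_\bullet(Y'\times Y'')$ maps into $\St(V)$. This proves \eqref{E:goal}. \hfill\qed

\begin{remark}
For a period domain, condition (a) does not change if only integral polarized VHS with the given Hodge numbers are allowed. Indeed, each block has a rational structure over which its group is defined. One uses Hermitian forms over $\bQ(\bi)$ for the Grassmannians, rational quadratic or symplectic forms for the quadrics and Lagrangian Grassmannians, and skew-Hermitian forms over the rational Hamilton quaternions for the spinor varieties. The arithmetic quotients carry integral global VHS, and on these the form $\Phi^*c$ vanishes only if $c$ vanishes on the compact dual.
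\end{remark}

\subsection{Proof of Corollary \ref{C:new}}\label{S:pfc}

\subsubsection*{Step 1: the case $\min(p,q)\le2$}
We must show that $[X_w]\in\St(V)$ for each $w\in W_\cI$. By Lemma \ref{L:split} and (S1), we may assume that $V=V_1\op V_0\op V_{-1}$. By Lemma \ref{L:low} we are done if $|w|\le q$. This inequality is clear if $p\le1$. If $p=2$, it holds because $\fn_w$ is isotropic for the bracket, a symplectic form on $\fg_{-1}\simeq\bC^2\ot\bC^q$. If $q\le1$, it holds because the sum of two distinct roots of $\fg_{-1}$ is a root. If $q=2$, the roots of $\fg_{-1}$ are the $-\mu_a\pm\mu_0$, with $1\le a\le p$. The sum of $-\mu_a+\mu_0$ and $-\mu_b-\mu_0$ is a root unless $a=b$. So either $|w|\le2$, or all the signs agree and $X_w$ lies in a standard Grassmannian.

\smallskip

From now on $p,q\ge3$ and $c=s_{(q-1,1^{p-1})}(\cE)$.

\subsubsection*{Step 2: $c$ is nonzero in the ICC}
Let $X$ be the variety of pairs $(l,F)$, where $l\subset V_0$ is an isotropic line and $F\subset V_1\op l$ is a hyperplane. It is a $\bP^p$--bundle over $Q^{q-2}$. Each $F$ is an isotropic $p$--plane in $V_1\op V_0\op V_{-1}$, so we obtain a map $X\to\check D(V)$ by keeping the other degrees constant. The derivative of $F$ lies in $V_1\op(l^\perp\cap V_0)\subset F^\perp$, so the map is horizontal.

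On $X$ we have $c=c_p(F^*)\,s_{q-2}(F^*)$. A nonzero linear form $\lambda$ on $V_1$, extended by zero on $V_0$, gives a section of $F^*$. This section vanishes transversally along $\{F=\ker\lambda\op l\}\simeq Q^{q-2}$, where $F^*$ is the sum of a trivial bundle and $\cO(1)$. So $\int_Xc=2$, and $c\notin\ker p_\cI$.

\subsubsection*{Step 3: $c$ vanishes on every standard subvariety}
Only the nonconstant blocks concentrated in degrees $1,0,-1$ contribute to the Chern classes of $\cE$. Let them have dimensions $(p_i,q_i,p_i)$ and bundles $\cE_i$. If $\sum p_i<p$, then $c$ restricts to zero because the partition has $p$ parts. Otherwise it restricts to
\begin{equation}\label{E:c}
  \sum_{\sum k_i=q-2}\ \prod_i\,c_{p_i}(\cE_i)\,s_{k_i}(\cE_i)\,.
\end{equation}
Let $m_i$ be the largest $m$ with $s_m(\cE_i)\ne0$. The $i$--th factor is $s_{(k_i+1,1^{p_i-1})}(\cE_i)$. By the Jacobi--Trudi formula it vanishes unless $k_i<m_i$. Suppose that some term of \eqref{E:c} is nonzero, and set $d_i=q_i-k_i\ge q_i-m_i+1$. We bound $d_i$ for each kind of block.
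\begin{itemize}
\item[(Q)] Here $p_i=1$ and $m_i=q_i$, so $d_i\ge1$.
\item[(G)] Here $q_i=2b$ and $m_i=b$, so $d_i\ge b+1$.
\item[(T)] Let $\dim U'=2a\ge\dim U''=2b$, so that $p_i=ab$ and $q_i=2ab$. The class $s_m(\cE_i)$ is the push-forward of the $(p_i-1+m)$--th power of the hyperplane class of $\bP U$ from the projectivized tautological bundle. So $m_i$ is at most the rank of $(\xi',\xi'')\mapsto(\xi'+\xi'')v$, for general $v\in U'_{1/2}\ot U''_{1/2}$. Here the tangent vectors $\xi'$ and $\xi''$ are symmetric or skew forms on $U'_{1/2}$ and $U''_{1/2}$. The vector $\xi'v$ involves only $b$ rows of the matrix $\xi'$. Hence
$m_i\le ab-\binom b2+\binom{b+1}2=ab+b$, and $d_i\ge(a-1)b+1$.
\end{itemize}
In every case $d_i\ge\min(p_i,3)$, except that a block of kind (G) with $q_i=2$ may have $d_i=2$. But
$$
  \sum d_i \ + \ \Big(q-\sum q_i\Big) \ = \ 2\,.
$$
Since $\sum p_i\ge3$, an exceptional block must occur. It is then the only block, and $q=2$. This contradiction shows that \eqref{E:c} is zero. By Theorem \ref{T:univ}, $c$ is a universal relation. \hfill\qed

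\appendix

\section{The exceptional Hodge group $E_6$}

Let $G=E_6$, and let $\ttT$ be the coroot of the highest root. Then $\check D\subset\bP\fg$ is the orbit of the line $\fg_2$. It has dimension $21$, and the IPR is a contact distribution. There are six maximal Schubert VHS, all of dimension ten \cite[Appendix A]{R1}.

\begin{theorem}\label{T:E6}
\
\begin{itemize}
\item[(a)] There is a global VHS $\Phi$ in $D$ of rank ten with Zariski dense monodromy. It satisfies $\ker\Phi^*=\ker p_\cI$.
\item[(b)] There is a class $c\in H^{20}(\check D)$ that vanishes on the compact dual of every Hermitian subdomain, and for which $\Phi^*c\ne0$.
\end{itemize}
\end{theorem}

We use the main theorem of the preprint \cite{KLM}, which states the following for some integer $n_0$. Take a versal family of smooth cubic threefolds, and a rank one local system of finite order on the associated family of Fano surfaces $F$, whose restriction $L$ to a fibre has order at least $n_0$. Then the local system $H^2(F,L)$ has rank $27$ and connected algebraic monodromy group $E_6$. Any torsion $L$ on one fibre extends in this way after a finite cover of the base. What we have to compute is the rank of the period map.

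\begin{proof}[Proof of Theorem \ref{T:E6}(a)]
We recall some facts about the Fano surface $F$ of a smooth cubic threefold $\{f=0\}$, with Jacobian ring $R$; see \cite{CG,Hu}. We have $H^2(F)=\tw^2H^1(F)$, and $F$ has the minimal class $\theta^3/3!$ in its Albanese variety. Also $H^{1,0}(F)=R_1$ and $H^{0,1}(F)=R_4=R_1^*$, the duality being the polarization. The ten-dimensional space $R_3$ of deformations acts on $R_1$ by multiplication. This identifies $R_3$ with the space of quadratic forms on $R_1$ that are apolar to the partial derivatives of $f$.

The surface $F$ has Euler number $27$, with $\chi(\cO_F)=6$ and $\chi(\Omega^1_F)=-15$. So the complex VHS above have Hodge numbers $(6,15,6)$. The $27$--dimensional module has three nonzero graded pieces in consecutive degrees only for the gradings with dimensions $(1,16,10)$, $(10,16,1)$ and $(6,15,6)$, and the last is given by $\ttT$. By Section \ref{S:glob}, we obtain global VHS in $D$ with Zariski dense monodromy. A component of the differential is the cup product
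\begin{equation}\label{E:cup}
  R_3 \ \to \ \mathrm{Hom}\big(H^0(K_F\ot L)\,,\,H^1(\Omega^1_F\ot L)\big)\,.
\end{equation}
We show that it is injective for general $L\in\mathrm{Pic}^0(F)$ by letting $L$ tend to $\cO_F$, as in the deformation theory of Green--Lazarsfeld \cite{GL}.

Choose $v\in R_1^*$ at which the Hessian matrix of $f$ is nonsingular. Let $\cL$ be the family $L_\tau=\exp(\tau v)$ over a small disc. The direct image of $\Omega^j_F\ot\cL$ is computed by a complex of free modules with fibres $H^\bullet(\Omega^j_F)$ at $\tau=0$, and with differential $\tau\,(v\wedge\cdot)+O(\tau^2)$.

Since $F$ has the minimal class, the map $v\wedge\cdot:H^{2,0}\to H^{2,1}$ is a nonzero multiple of the contraction $\tw^2R_1\to R_1$ with $v$. Its kernel $\tw^2v^\perp$ has dimension six. As $h^0(K_F\ot L_\tau)\ge\chi(K_F)=6$ for small $\tau\ne0$, the sections of $K_F\ot\cL$ form a free module of rank six, which specializes to $\tw^2v^\perp$. Next, $v\wedge\cdot:H^{1,0}\to H^{1,1}$ is injective. So $H^0(\Omega^1_F\ot L_\tau)=0$ for small $\tau\neq0$, and the torsion of the first direct image of $\Omega_F^1\ot\cL$ specializes into $H^{1,0}\wedge v$.

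Suppose that \eqref{E:cup} has a kernel for all small $\tau\ne0$. Then there is a holomorphic $\xi(\tau)\in R_3$, with $\xi=\xi(0)\ne0$, that takes all sections of $K_F\ot\cL$ to torsion classes. Setting $\tau=0$ gives
$$
  (\xi a)\wedge b+a\wedge(\xi b) \ \in \ H^{1,0}\wedge v
  \qquad\hbox{for all } a,b\in v^\perp\,.
$$
Since $H^{1,1}=H^{1,0}\ot H^{0,1}$, it follows that $\xi\,v^\perp\subset\bC v$. So the quadratic form $\xi$ vanishes on $v^\perp$, and $\xi=uv\in\mathrm{Sym}^2R_1^*$ for some $u\ne0$. Apolarity now says that $u$ is in the kernel of the Hessian matrix at $v$, a contradiction.

Thus \eqref{E:cup} is injective for general small $\tau$. For such $\tau$, the computations above and Serre duality show that the other cohomology groups of $K_F\ot L_\tau$ and $\Omega^1_F\ot L_\tau$ vanish. So \eqref{E:cup} is injective on a nonempty Zariski open subset of $\mathrm{Pic}^0(F)$. This subset contains a torsion point of order at least $n_0$, and the corresponding VHS has rank ten. By Theorem \ref{T:ker}, $\ker\Phi^*=H^{>20}(\check D)=\ker p_\cI$.
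\end{proof}

\begin{proof}[Proof of Theorem \ref{T:E6}(b)]
By (a), $\Phi^*$ is injective on $H^{20}(\check D)$, which has dimension six. Hermitian subdomains have dimension at most ten. So it suffices to show that the compact duals $Y=M\cdot o$ of those of dimension ten represent at most five classes. These subdomains are in effect classified in \cite{Ta}; we give the short argument that we need.

Let $\fq=(\fg_{-1}\op\fg_1)\cap\fg_\bR$ and $\fn=\fm\cap\fq$. Let $\kappa\in G_\bR$ be a Weyl element of the subgroup $\mathrm{SU}(2)$ with complexified Lie algebra $\fg_{-2}\op\bC\ttT\op\fg_2$. Then $\kappa\fm_{\pm1}=[\fg_{\mp2},\fm_{\pm1}]$ is Killing-orthogonal to $\fm_{\pm1}$, since $\fm_{\pm1}$ is abelian. So $\fq=\fn\op\kappa\fn$ is an orthogonal sum of two Lie triple systems. By the symmetries of the curvature tensor, the reflection that is $+1$ on $\fn$ and $-1$ on $\kappa\fn$ preserves the triple product. It therefore extends to an involution $\iota$ of $\fg$. This involution fixes $\ttT$, and it is $-1$ on $\fg_{\pm2}=[\fm_{\pm1},\kappa\fm_{\mp1}]$. It follows that $Y$ is a closed orbit of the connected fixed group of $\iota$ in the projective space of the $(-1)$--eigenspace.

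Up to conjugacy $E_6$ has four involutions. Their fixed algebras have types $A_5+A_1$, $C_4$, $F_4$ and $D_5+\bC$. The $(-1)$--eigenspace is irreducible in the first three cases, and is the sum of two inequivalent irreducible modules in the last. This gives at most five closed orbits, up to translation by $G$.
\end{proof}

\section{Proof of Lemma \ref{L:bound}}\label{A:bound}

A Zariski dense group fixes no point of $\check D$, so $r\ge1$. By Theorem \ref{T:ker}(a) all Schubert curves are horizontal. That is, every simple root has degree $0$ or $1$, and $\fg_{-1}$ generates $\fg_{<0}$. So $U_{j-1}=\fg_{-1}U_j$ whenever $U_j\ne0$. The eigenvalues of $\ttT$ on $U$ therefore form an unbroken string, symmetric about zero, and $U_0,U_{\pm1}\ne0$.

\subsection{The case $\fg_{-2}\ne0$}
We claim that $\fg_{\le-2}U_1\ne0$. Otherwise the ideal $\fg_{\le-2}$ of $\fg_{<0}$ kills the $\fg_{<0}$--module $U_{\le1}$ generated by $U_1$. Then $\fg_{-2}U=\fg_{-2}U_{\ge2}\subset U_{\ge0}$. By self-duality, also $\fg_{-2}U\subset(U_{\le1})^\perp=U_{\le-2}$. So $\fg_{-2}$ acts trivially on a faithful module, which is impossible.

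Choose $v\in U_1$ with $\fg_{\le-2}v\ne0$, and let $H$ be its stabilizer in the unipotent group $\exp(\fg_{<0})$. In Proposition \ref{P:gp} we have $N\simeq\fg_{<0}\,v$, and $\fe(y)\to N$ is the map $x\mapsto xv$. Its image lies in $U_0$, so it is not surjective. Since $t=1$, it is injective, and $r\le\dim U_0$.

\subsection{The case $\fg_{-2}=0$}
Now $\check D$ is Hermitian symmetric. It is enough to exhibit $\dim\check D$ distinct weights of $U$ that vanish on $\ttT$.

Suppose that the weights of $U$ lie in the root lattice. Then they include zero and all the short roots, where every root counts as short if $\fg$ is simply laced. The last column of the table counts those of degree zero, and in each row it is at least $\dim\check D$. Here $\mathcal S_n$ is the spinor variety of $D_n$, and $n\ge4$ in the two rows of type $D$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 \check D & \dim\check D & \hbox{weights of degree zero}\\ \hline
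 \tGr(a,a+b) & ab & ab+(a-b)^2+(a-1)(b-1)\\
 Q^{2n-1} & 2n-1 & 2n-1\\
 \tLG(n,2n) & n(n+1)/2 & 1+n(n-1)\\
 Q^{2n-2} & 2n-2 & 1+2(n-1)(n-2)\\
 \mathcal S_n & n(n-1)/2 & 1+n(n-1)\\
 E_6/P_1 & 16 & 41\\
 E_7/P_7 & 27 & 73
\end{array}
$$

Otherwise the weights of $U$ include those of the minuscule module in the same class modulo the root lattice. This class has order two, since $U$ is self-dual, and $\ttT$ is integral on it. That leaves three cases.
\begin{itemize}
\item[(a)] $\check D=\tGr(a,a+b)$, with $a$ and $b$ even, and the module is $\tw^{(a+b)/2}\bC^{a+b}$. It has $\binom a{a/2}\binom b{b/2}\ge ab$ weights of degree zero.
\item[(b)] $\check D=Q^{2n-2}$ and the module is $\bC^{2n}$. It has $2n-2$ weights of degree zero.
\item[(c)] $\check D=\mathcal S_n$, with $n$ even, and the module is the half-spin module on which $\ttT$ is integral. It has $\binom n{n/2}\ge\binom n2$ weights of degree zero.
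\end{itemize}
In each case $r\le\dim\check D\le\dim U_0$. \hfill\qed

\end{document}
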